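\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The natural boundary of a height zeta function]{The natural boundary of the height zeta function of a singular del Pezzo surface of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Bret\`eche and Browning continued the height zeta function of a non-split quartic del Pezzo surface of type $\mathbf D_4$ to $\Re s>17/20$. We show unconditionally that it is meromorphic for $\Re s>2/3$ and that $\Re s=2/3$ is its natural boundary. We also show that the error term in Manin's conjecture for this surface is $O(B^{11/13+\ve})$, and is not $O(B^\theta)$ for any $\theta<4/5$.
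\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\mathbb P^4$ be the quartic del Pezzo surface
$$
x_0x_1-x_2^2=x_0^2-x_1x_4+x_3^2=0 .
$$
It has a singularity of type $\mathbf D_4$ and two lines, which are conjugate over $K=\Q(i)$ and make up the section $x_1=0$. Let $U$ be the complement of the lines, and let $H(x)=\max|x_i|$ in coprime integer coordinates. Writing $s=\sigma+i\tau$, we put
$$
N_{U,H}(B)=\#\{x\in U(\Q):H(x)\leq B\},\qquad Z_{U,H}(s)=\sum_{x\in U(\Q)}H(x)^{-s}.
$$
De la Bret\`eche and Browning \cite{BB} proved that $(s-1)^4Z_{U,H}(s)$ is holomorphic for $\sigma>17/20$. They deduced Manin's conjecture \cite{FMT} for $X$ in the form
\begin{equation}\label{manin}
N_{U,H}(B)=BP(\log B)+O(B^{1-\delta})
\end{equation}
for all $\delta<3/32$, where $P$ is a cubic polynomial. Our aim is to find the largest domain to which $Z_{U,H}(s)$ can be continued.

Let $\chi$ be the non-principal character modulo $4$, so that $\zeta_K(s)=\zeta(s)L(s,\chi)$. Put $c=\int_0^1\sqrt{1-t^4}\dd t$ and
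\begin{align}
W_p(s)&=1+(1+\chi(p))(p^{-s}+p^{1-2s}+p^{2-3s})+\chi(p)p^{2-4s},\notag\\
Z_1(s)&=\frac{16cs}{4s-3}\cdot\frac{(1-2^{1-2s})\zeta(2s-1)\zeta(4s-3)}{\zeta_K(s)}\prod_pW_p(s),\label{Z1}\\
E_1(s)&=\zeta(4s-3)\zeta_K(3s-2)\zeta(2s-1)\zeta_K(2s-1),\notag\\
E_2(s)&=\frac{\zeta_K(9s-6)}{\zeta(6s-4)\zeta_K(6s-4)\zeta_K(5s-3)^2}.\notag
\end{align}
The following is our principal result.

\begin{thm}\label{t1}
The function $Z_{U,H}(s)$ has a meromorphic continuation to $\sigma>2/3$, and the line $\sigma=2/3$ is its natural boundary. More precisely, $Z_{U,H}=Z_1+G$, where the following hold.
\begin{enumerate}
\item $Z_1$ is meromorphic for $\sigma>2/3$, and every point of the line $\sigma=2/3$ is a limit of its zeros. For $\sigma>3/4$ we have
$$
Z_1(s)=\frac{16cs}{4s-3}E_1(s)E_2(s)E_3(s),
$$
where $E_3$ is an absolutely convergent Dirichlet series with constant term $1$, which is positive for real $s$.
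\item $G$ is meromorphic for $\sigma>1/2$, and $(s-1)G(s)$ is holomorphic for $\sigma>3/4$. For $3/4+\ve\leq\sigma\leq1$ and $|\tau|\geq1$ we have $G(s)\ll_\ve|\tau|^{3(1-\sigma)+\ve}$.
\end{enumerate}
\end{thm}

In particular $Z_{U,H}$ has a simple pole at $s=7/9$. Apart from $1$ and $7/9$, its poles in $\sigma>3/4$ lie among the points $(4+\varrho)/6$ and $(3+\varrho)/5$, with $\zeta_K(\varrho)=0$. There are no such poles with $\sigma\geq5/6$. The zero-free half-plane announced in \cite{OAI}, which we do not use, would replace this by $\sigma>13/16$.

In \S\ref{deduc} we combine the continuation with estimates for Dirichlet polynomials, to widen the range of $\delta$ in \eqref{manin}.

\begin{thm}\label{t2}
For any $\ve>0$ we have $N_{U,H}(B)=BP(\log B)+O_\ve(B^{11/13+\ve})$.
\end{thm}

In \S\ref{omega} we bound how much more could be true.

\begin{thm}\label{t3}
The estimate \eqref{manin} is false for every $\delta>1/5$.
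\end{thm}

Thus the supremum of the admissible $\delta$ lies in $[2/13,1/5]$. We have not been able to determine it.

The proof of Theorem \ref{t1} starts from the observation that $H$ is the pull-back of the standard height on $\mathbb P^1(K)$ under a map $(t,w)\mapsto w+it^2$. We apply Poisson summation in $w$. The zero frequency produces $Z_1$. The other frequencies produce quadratic Weyl sums involving square roots of $-1$, like those bounded in \cite{BB}. Even square-root cancellation in each of these sums would only reach $\sigma>3/4$. We instead express them as values of theta functions at CM points, and show that these values vary with the modulus like Hecke characters of $K$. This yields square-root cancellation in the sum over the modulus too.

We know of no earlier improvement of \cite{BB} for this surface. The closest result on natural boundaries is that of de la Bret\`eche and Swinnerton-Dyer \cite{BS} for the toric cubic surface $x_0^3=x_1x_2x_3$. Our treatment of the Euler product follows Estermann \cite{E}. Fourier expansion along an additive group is used for compactifications of the $ax+b$ group by Tanimoto and Tschinkel \cite{TT} and by Wang \cite{W}, and Hermite expansions of heights occur in work of Shalika and Tschinkel \cite{ST}. The link between CM values of theta derivatives and Hecke characters is familiar from Rodriguez Villegas and Zagier \cite{RZ}. The calculation in Lemma \ref{period} is akin to the twisted multiplicativity of the Jacobi--Kubota symbol of Friedlander and Iwaniec \cite{FrI}.

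\section{Opening moves}

The value of $\ve>0$ may change from line to line, and implied constants may depend on it. Put $e(x)=e^{2\pi ix}$ and $\fo=\Z[i]$. Let $\sq(k)$ be the largest $n$ with $n^2\mid k$. Dyadic parameters run over $1,2,4,\dots$. We fix a smooth function $\omega$, supported in $[1/2,2]$, such that $\sum_{Y\ \mathrm{dyadic}}\omega(x/Y)=1$ for $x\geq1$.

An ideal or element of $\fo$ is \emph{primitive} if no rational prime divides it. Primitive ideals $\fd$ of norm $q$ correspond to the roots of $\nu^2\equiv-1\pmod q$, through $\nu\equiv i\pmod\fd$. We denote their number by $\eta(q)$. We have
\begin{equation}\label{lattice}
\fd^{-1}=\Z+\Z z_\fd,\qquad z_\fd=(\nu+i)/q .
\end{equation}
Define
$$
d_n(s)=\sum_{\substack{m,q\geq1\\ \sq(mq)=n}}\eta(q)m^{1-2s}q^{-s},\qquad (Y_1,Y_2,Y_3)=(p^{-s},p^{1-2s},p^{2-3s}).
$$

\begin{lem}\label{euler}
For $\sigma>1$ we have, with absolute convergence,
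$$
\sum_nn\,d_n(s)=(1-2^{1-2s})\zeta(2s-1)\zeta(4s-3)\prod_pW_p(s).
$$
\end{lem}

\begin{proof}
Write $\chi=\chi(p)$. The Euler factor at $p$ is obtained from
$$
\sum_{j,k\geq0}\eta(p^k)Y_2^jY_1^kT^{j+k}
=\frac{(1+Y_1T)(1+\chi Y_1T)(1+Y_2T)}{(1-\chi^2Y_1^2T^2)(1-Y_2^2T^2)}
$$
on replacing $T^{2l}$ and $T^{2l+1}$ by $p^l$. Since $pY_1^2=Y_2$ and $pY_1Y_2=Y_3$, it equals $W_p(s)(1-\chi^2Y_2)^{-1}(1-pY_2^2)^{-1}$.
\end{proof}

For $1/2<\sigma\leq3$, put $\rho=t^4+w^2$ and
$$
F_s(t,w)=\max(1,\rho)^{-s},\qquad \Phi_s(t,h)=\int_\R F_s(t,w)e(-hw)\dd w .
$$
As a function of $w$, the derivative $\partial_wF_s$ has total variation $O(|s|^2(1+|t|)^{-4})$. Hence $\Phi_s(t,h)\ll|s|^2h^{-2}(1+|t|)^{-4}$ for $h\neq0$. For $\sigma\geq1$ we also have $\Phi_s(t,0)\ll(1+|t|)^{-2}$.

\begin{lem}\label{expand}
For $1<\sigma\leq 3$ we have
$$
\zeta_K(s)Z_{U,H}(s)=\sum_{m\geq1}\ \sum_{\fd\ \mathrm{primitive}}\frac{m^{1-2s}}{q^s}\sum_{h\in m\Z}\ \sum_{a\in\Z}\Phi_s\Big(\frac an,h\Big)e\Big(\frac{h\nu a^2}{n^2}\Big),
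$$
where $q,\nu$ belong to $\fd$ and $n=\sq(mq)$.
\end{lem}

\begin{proof}
The points of $U(\Q)$ are $x=[t^2,1,t,w,t^4+w^2]$ with $t,w\in\Q$. Write $w+it^2=\alpha/\delta$ with coprime $\alpha,\delta\in\fo$. Then
$$
x=[\Im(\alpha\bar\delta),\ \Nm\delta,\ t\Nm\delta,\ \Re(\alpha\bar\delta),\ \Nm\alpha].
$$
These coordinates are integers, the third because its square is one. They are coprime, because $\alpha\bar\alpha,\alpha\bar\delta,\bar\alpha\delta,\delta\bar\delta$ generate $\fo$. Thus $H(x)=\Nm\delta\cdot\max(1,\rho)$.

It follows that $\zeta_K(s)H(x)^{-s}=F_s(t,w)\sum\Nm\fa^{-s}$, where $\fa$ runs over the integral ideals with $w+it^2\in\fa^{-1}$. Write $\fa=m\fd$ with $\fd$ primitive. By \eqref{lattice} the condition says that $mqt^2\in\Z$ and $w-\nu t^2\in m^{-1}\Z$. The first of these means that $t=a/n$ with $a\in\Z$. Now apply Poisson summation in $w$. Everything converges absolutely, by Lemma \ref{euler} and the bounds for $\Phi_s$.
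\end{proof}

We write $Z_{U,H}=Z_0+Z_3$, where $Z_0$ comes from $h=0$ and $Z_3$ from $h\neq0$, and we put $Z_2=Z_0-Z_1$. Thus $G=Z_2+Z_3$. The functions $Z_{U,H},Z_0,Z_1$, and hence $Z_2,Z_3$, are bounded on $\sigma=1+\ve$.

\section{The constant term}

We first record a version of Estermann's factorisation. For $\mathbf j\in\Z_{\geq0}^3$ let $|\mathbf j|=j_1+j_2+j_3$ and $u_{\mathbf j}=j_1s+j_2(2s-1)+j_3(3s-2)$, so that $\mathbf Y^{\mathbf j}=p^{-u_{\mathbf j}}$.

\begin{lem}\label{ester}
Let $V_p(s)=V(\mathbf Y)+\chi(p)V'(\mathbf Y)$, where $V,V'$ are integer polynomials with constant terms $1$ and $0$. For each $J\geq2$ there are integers $a_{\mathbf j},b_{\mathbf j}$ such that
$$
\prod_pV_p(s)=V^*(s)\prod_{1\leq|\mathbf j|<J}\zeta(u_{\mathbf j})^{a_{\mathbf j}}L(u_{\mathbf j},\chi)^{b_{\mathbf j}} .
$$
Here $V^*$ is holomorphic on the half-plane in which $|Y_k|<p^{-2/J}$ for each variable $Y_k$ that occurs. It vanishes at every zero of any $V_p$ in this half-plane.
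\end{lem}

\begin{proof}
Use the relation $\chi(p)^2=1$ to choose the exponents, by induction on $|\mathbf j|$, so that
$$
V_p\prod_{1\leq|\mathbf j|<J}(1-\mathbf Y^{\mathbf j})^{a_{\mathbf j}}(1-\chi(p)\mathbf Y^{\mathbf j})^{b_{\mathbf j}}
$$
has no terms of degree $1,\dots,J-1$ for odd $p$. This expression is then $1+O_J(p^{-2})$ on the half-plane, and $V^*$ is its product over $p$.
\end{proof}

\begin{lem}\label{Z2}
The function $Z_2$ is meromorphic for $\sigma>1/2$. For $3/4+\ve\leq\sigma\leq3$, the quotient $Z_2(s)/\zeta(2s-1)$ is holomorphic and $O(|s|^{1/2})$.
\end{lem}

\begin{proof}
Fix $\sigma_0\in(1/2,1)$ and let $\sigma_0\leq\sigma\leq3$. Put $f_s(t)=\Phi_s(t,0)$. Then
$$
f_s'(t)=-8st^3\int_{w_0}^\infty\rho^{-s-1}\dd w,\qquad w_0=\max(0,1-t^4)^{1/2}.
$$
Estimate the range $w\leq\max(1,t^2)|s|^{-1/2}$ trivially. In the rest, write $\rho^{-s-1}=-(2sw)^{-1}\partial_w\rho^{-s}$ and integrate by parts. This gives $f_s'(t)\ll|s|^{1/2}(1+|t|)^{1-4\sigma}$. Moreover $f_s'$ is absolutely continuous. Locally uniformly in $s$, its derivative is $O((1-t^4)^{-1/2})$ for $|t|<1$ and $O(t^{-2})$ for $|t|>1$. Therefore
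$$
r_s(n)=\int_\R(\{nt\}-\tfrac12)f_s'(t)\dd t
$$
is holomorphic in $s$ and is $O(|s|^{1/2})$. Partial integration shows that it is also $O(1/n)$, locally uniformly in $s$.

The region $\rho\leq x$ has area $4cx^{3/4}$, whence $\int f_s=16cs/(4s-3)$ for $\sigma>1$. Euler's summation formula gives $\sum_af_s(a/n)=n\int f_s+r_s(n)$. By Lemma \ref{euler} and \eqref{Z1},
$$
Z_2(s)=\zeta_K(s)^{-1}\sum_nd_n(s)r_s(n).
$$
Now $d_n(s)=\prod_p\delta_p(v_p(n))$, where
$$
\delta_p(l)=\sum_{j+k\in\{2l,2l+1\}}\eta(p^k)Y_2^jY_1^k\ll(l+1)p^{(2-4\sigma_0)l}.
$$
In particular $\delta_p(0)=1+Y_2+(1+\chi(p))Y_1$. Choose $p_0=p_0(\sigma_0)$ such that $|\delta_p(0)|\geq1/2$ for $p>p_0$. Then $d_n(s)=d_n^*(s)\prod_{p>p_0}\delta_p(0)$, where $d_n^*$ is holomorphic and $O(n^{2-4\sigma_0+\ve})$.

The series $\sum d_n^*(s)r_s(n)$ is thus holomorphic for $\sigma>\sigma_0$, and the product is meromorphic there by Lemma \ref{ester}. If $\sigma_0>3/4$, the series is $O(|s|^{1/2})$. The product is then $\zeta_K(s)\zeta(2s-1)$ times an Euler product with factors $1+O(p^{2-4\sigma_0})$.
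\end{proof}

\section{The main assault}

This section is devoted to the non-zero frequencies. We will show that $Z_3$ is holomorphic for $\sigma>1/2$.

\subsection{Hermite expansions}

Let $\psi_0,\psi_1,\dots$ be the orthonormal basis of $L^2(\R)$ given by the Hermite functions
$$
\psi_0(x)=\sqrt2e^{-2\pi x^2},\qquad 4\pi x\psi_\ell-\psi_\ell'=\sqrt{8\pi(\ell+1)}\,\psi_{\ell+1}.
$$
They satisfy $-\psi_\ell''+16\pi^2x^2\psi_\ell=4\pi(2\ell+1)\psi_\ell$. For $h\geq1$ and $\ell\geq0$ put
$$
e_{h,\ell}(t,w)=h^{1/4}\psi_\ell(t\sqrt h)e(hw),\qquad a_{h,\ell}(s)=\iint_{\R^2}F_s\,\overline{e_{h,\ell}} .
$$
The $a_{h,\ell}$ are holomorphic for $\sigma>1/2$.

\begin{lem}\label{coeff}
For $1/2<\sigma\leq3$ and $R\geq1$ we have
$$
\sum_{h(h+\ell)\geq R^2}|a_{h,\ell}(s)|^2\ll\frac{|s|^3}{R^2(R+|s|)} .
$$
\end{lem}

\begin{proof}
The $e_{h,\ell}$ are orthonormal on $\R\times\R/\Z$, so Bessel's inequality gives
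$$
\sum_{h,\ell}\Big|\iint f\,\overline{e_{h,\ell}}\Big|^2\leq\|f\|_*^2:=\int_\R\int_0^1\Big(\sum_{j\in\Z}|f(t,w+j)|\Big)^2\dd w\dd t .
$$
We have $\partial_we_{h,\ell}=2\pi ihe_{h,\ell}$ and $-(\partial_t+2it\partial_w)e_{h,\ell}=\sqrt{8\pi h(\ell+1)}\,e_{h,\ell+1}$. Both $\partial_tF_s$ and $(1+|t|)\partial_wF_s$ are $O(|s|(1+|t|)/(1+\rho))$, and so have norm $O(|s|)$. Integration by parts therefore gives $\sum h(h+\ell)|a_{h,\ell}|^2\ll|s|^2$. This settles the case $R\leq|s|$.

Let $R>|s|$. Take a smooth $\phi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $F^\flat=(F_s-1)\phi(R(\rho-1))$ and $F^\sharp=F_s-F^\flat$. Then $F^\flat$ is $O(|s|/R)$ and is supported on $1\leq\rho\leq1+2/R$, so that $\|F^\flat\|_*^2\ll|s|^2R^{-3}$.

The operator $\mathcal D=\partial_t^2+(1+4t^2)\partial_w^2$ has eigenvalue $-4\pi h(2\ell+1+\pi h)$ on $e_{h,\ell}$. The function $F^\sharp$ is smooth. We have $\mathcal DF^\sharp\ll|s|R$ on $1\leq\rho\leq1+2/R$, and $\mathcal DF^\sharp\ll|s|^2(1+t^2)(1+\rho)^{-3/2}$ elsewhere. Hence $\|\mathcal DF^\sharp\|_*^2\ll|s|^2R+|s|^4$. The sum in the lemma is $\ll\|F^\flat\|_*^2+R^{-4}\|\mathcal DF^\sharp\|_*^2\ll|s|^3R^{-3}$.
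\end{proof}

\begin{lem}\label{trivial}
Let $\Lambda\geq1$, and let $\phi$ be a linear combination of the $\psi_\ell$ with $\ell\leq\Lambda$. Then for $y>0$ and $x\in\R$,
$$
\sum_{a\in\Z}|\phi(x+a\sqrt y)|\ll\Lambda^{1/2}(1+y^{-1/2})\|\phi\|_2 .
$$
\end{lem}

\begin{proof}
The differential equation gives $\|t\phi(t)\|_2+\|\phi'\|_2\ll\Lambda^{1/2}\|\phi\|_2$. The function $\phi_1(t)=(1+it\Lambda^{-1/2})\phi(t)$ involves only $\ell\leq\Lambda+1$, and so
$$
\sum_a|\phi_1(x+a\sqrt y)|^2\leq y^{-1/2}\|\phi_1\|_2^2+2\|\phi_1\|_2\|\phi_1'\|_2\ll(y^{-1/2}+\Lambda^{1/2})\|\phi\|_2^2 .
$$
Now use Cauchy's inequality and $\sum_a(1+(x+a\sqrt y)^2/\Lambda)^{-1}\ll1+(\Lambda/y)^{1/2}$.
\end{proof}

\subsection{Theta functions at CM points}

For $z=x+iy$ with $y>0$, define
$$
\theta_\ell(z)=y^{1/4}\sum_{a\in\Z}\psi_\ell(a\sqrt y)e(a^2x),
$$
and let $\theta_\ell^*$ be the same sum over $a\in\Z+\frac12$. Both vanish for odd $\ell$. The two relations for $\psi_\ell$ show that
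$$
\big(iy\partial_x+y\partial_y+\tfrac12(\ell+\tfrac12)\big)\theta_\ell=-\tfrac12\sqrt{(\ell+1)(\ell+2)}\,\theta_{\ell+2},
$$
and likewise for $\theta^*_\ell$. The operator here is the Maass raising operator of weight $\ell+\frac12$. The classical transformation laws for $\ell=0$ therefore extend to all $\ell$.

We need two of them. First, $\Theta_\ell=|\theta_\ell|^2+|\theta_\ell^*|^2$ is invariant under $\mathrm{SL}_2(\Z)$. Secondly, suppose that $\gamma\in\Gamma_0(4)$ has bottom row $(C,D)$, with $D\equiv1\pmod4$. Then by \cite[\S1]{Sh} and quadratic reciprocity,
\begin{equation}\label{mult}
\theta_\ell(\gamma z)=\Big(\frac D{|C|}\Big)\Big(\frac{Cz+D}{|Cz+D|}\Big)^{\ell+1/2}\theta_\ell(z),
\end{equation}
with the Kronecker symbol and the principal branch.

Fix $M\geq1$ and a primitive ideal $\fr$ whose norm $r$ is prime to $M$. Put
$$
\cG=(\fo/4M\fo)^*/(\Z/4M\Z)^*,
$$
a group of order $M^{1+o(1)}$. Recall that $\beta\in\fo$ is \emph{primary} if $\beta\equiv1\pmod{(1+i)^3}$. Let $\mathcal B$ be the set of primary primitive $\beta$ with $\gcd(\Nm\beta,Mr)=1$.

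\begin{lem}\label{period}
For $\beta\in\mathcal B$, the number $A_\ell(\beta)=(\beta/|\beta|)^{-2\ell-1}\theta_\ell(Mz_{\fr\beta^2})$ depends only on the class of $\beta$ in $\cG$.
\end{lem}

\begin{proof}
Let $\beta,\beta'\in\mathcal B$ lie in the same class. This class contains infinitely many primary primes of degree one. On comparing both with such a prime, we may assume that $b=\Nm\beta$ is prime to $\Nm\beta'$. Then $\beta'\bar\beta=u+iv$ is primary and primitive, and $4M\mid v$. Hence $u\equiv1\pmod4$ and $\gcd(b,2uvr)=1$.

Let $z=z_{\fr\beta^2}=(\nu+i)/(rb^2)$ and $z'=z_{\fr\beta'^2}$. By \eqref{lattice}, multiplication by $(\beta'/\beta)^2$ carries $\Z+\Z z'$ onto $\Z+\Z z$. Thus $z'=\gamma z$, where $\gamma\in\mathrm{SL}_2(\Z)$ has bottom row $(C,D)$ given by
$$
Cz+D=(\beta'/\beta)^2=(u+iv)^2/b^2 .
$$
Comparing real and imaginary parts, we get
$$
C=2uvr,\qquad Db^2=u^2-v^2-2uv\nu=(u-\nu v)^2-(\nu^2+1)v^2 .
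$$
In particular $D\equiv1\pmod8$. Also $Mz'$ is the image of $Mz$ under a matrix in $\Gamma_0(4)$ with bottom row $(C/M,D)$.

The formula for $D$ shows that $(D/p)=1$ for $p\mid2vr$, and that $(D/p)=\chi(p)$ for $p\mid u$. The symbol in \eqref{mult} is therefore $\chi(|u|)=\sgn u$. The principal square root of $Cz+D$ is $(u+iv)\sgn(u)/b$. The two signs cancel, and we obtain
$$
\theta_\ell(Mz')=\Big(\frac{\beta'\bar\beta}{|\beta'\beta|}\Big)^{2\ell+1}\theta_\ell(Mz).\qedhere
$$
\end{proof}

Extend $A_\ell$ by zero to the classes that do not meet $\mathcal B$, and expand it as $\sum_\xi\widehat A_\ell(\xi)\xi$ over the characters of $\cG$. Then
\begin{equation}\label{hecke}
\theta_\ell(Mz_{\fr\beta^2})=\sum_\xi\widehat A_\ell(\xi)\lambda_{\xi,\ell}(\beta),\qquad\lambda_{\xi,\ell}(\beta)=\xi(\beta)(\beta/|\beta|)^{2\ell+1}.
\end{equation}

\begin{lem}\label{square}
We have $\sum_\xi|\widehat A_\ell(\xi)|^2\ll M^\ve\sq(M)(1+\ell/M)^{1/2}$, uniformly in $\fr$.
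\end{lem}

\begin{proof}
The sum is the mean of $|A_\ell|^2$ over $\cG$. Let $\delta$ generate $\fr\beta^2$. By \eqref{lattice} we have $\delta(\Z+\Z Mz_{\fr\beta^2})=\Z\delta+M\fo$, which has index $M$ in $\fo$. This lattice determines $\beta^2$ in $(\fo/M\fo)^*/(\Z/M\Z)^*$, so it arises from $O(M^\ve)$ classes of $\cG$. Listing all sublattices of index $M$, we get
$$
\sum_\xi|\widehat A_\ell(\xi)|^2\ll M^{\ve-1}\sum_{ad=M}\ \sum_{j\bmod d}\Theta_\ell\Big(\frac{j+ai}d\Big).
$$
Put $y=a/d$ and $x_k=k\sqrt y/2$. By orthogonality the inner sum equals
\begin{equation}\label{pairs}
d\sqrt y\sum_{j\bmod4d}\Big|\sum_{k^2\equiv j\bmod4d}\psi_\ell(x_k)\Big|^2 .
\end{equation}
Let $N=2\ell+1$. Each congruence $k^2\equiv j$ has $O(M^\ve\sq(M))$ solutions modulo $4d$. Since $d\sqrt y=\sqrt M$, it follows that
$$
\sum_{k^2\equiv j\bmod4d}(1+x_k^2/N)^{-1}\ll M^\ve\sq(M)\big(1+(N/M)^{1/2}\big).
$$
The standard bounds for Hermite functions \cite[\S2]{Mu} state that $\psi_\ell(x)^2\ll(N^{1/3}+|4\pi x^2-N|)^{-1/2}$ for $4\pi x^2\leq2N$, and that $\psi_\ell(x)\ll e^{-c_0x^2}$ otherwise, with an absolute constant $c_0>0$. So $(1+x^2/N)\psi_\ell(x)^2$ has a majorant whose integral and total variation are $O(1)$. Consequently
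$$
d\sqrt y\sum_k(1+x_k^2/N)\psi_\ell(x_k)^2\ll d+\sqrt M\ll M .
$$
Applying Cauchy's inequality in \eqref{pairs} completes the proof.
\end{proof}

\subsection{Hecke $L$-functions on average}

Evaluated at primary generators, $\lambda_{\xi,\ell}$ is a Hecke character of $K$ modulo $4M$. Its frequency $2\ell+1$ is non-zero, so $L(u,\lambda_{\xi,\ell})$ is entire.

\begin{lem}\label{moment}
For $\Lambda\geq1$ and $1/2\leq\Re u\leq2$ we have
$$
\sum_\xi\sum_{\ell\leq\Lambda}|L(u,\lambda_{\xi,\ell})|^2\ll\big(M(\Lambda+|u|)\big)^{1+\ve}.
$$
\end{lem}

\begin{proof}
Let $\beta$ run over the primary primitive elements prime to $M$ with $\Nm\beta\leq Y$. If $\beta\neq\beta'$ lie in the same class of $\cG$, then $\Im(\beta'\bar\beta)$ is a non-zero multiple of $4M$. Within a class, the points $\pi^{-1}\arg\beta$ are therefore $M/Y$-spaced modulo $1$. Orthogonality in $\xi$ and the large sieve in $\ell$ give
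\begin{equation}\label{sieve}
\sum_\xi\sum_{\ell\leq\Lambda}\Big|\sum_\beta c_\beta\lambda_{\xi,\ell}(\beta)\Big|^2\ll M^\ve(M\Lambda+Y)\sum_\beta|c_\beta|^2 .
\end{equation}

By the Phragm\'en--Lindel\"of principle, applied to the vector of $L$-functions, it suffices to treat $\Re u=1/2$. Let $\lambda^*$ be the primitive character inducing $\lambda_{\xi,\ell}$, and put $Q=M(\Lambda+|u|)$. The gamma factor of $\lambda^*$ is $\Gamma(u+\ell+\frac12)$ and its analytic conductor is $O(Q^2)$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} yields
$$
L(u,\lambda_{\xi,\ell})\ll Q^\ve+Q^\ve\int_\R\Big|\sum_{\Nm\fa\leq Q^{1+\ve}}\frac{\lambda^*(\fa)}{\Nm\fa^{u+\ve+iv}}\Big|e^{-|v|}\dd v .
$$
Write $\fa=\fa_1k\beta$, where $\fa_1\mid(2M)^\infty$, $k$ is a positive integer prime to $2M$, and $\beta$ is as above. We have $\sum(k^2\Nm\fa_1)^{-1/2}\ll Q^\ve$. The lemma now follows from Minkowski's inequality and \eqref{sieve}.
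\end{proof}

\subsection{Summation over the frequencies}

We can now assemble these estimates.

\begin{lem}\label{Z3}
The function $Z_3$ is holomorphic for $\sigma>1/2$. For fixed $\sigma_0>1/2$ it is $O(|s|^{3/2+\ve})$ on $\sigma_0\leq\sigma\leq3$.
\end{lem}

\begin{proof}
Conjugating $\fd$ shows that $h$ and $-h$ contribute equally in Lemma \ref{expand}, so let $h\geq1$. For dyadic $R$, let $I_{h,R}$ be the set of $\ell\geq0$ with $R^2\leq h(h+\ell)<4R^2$. Put
$$
\alpha_{h,R}^2=\sum_{\ell\in I_{h,R}}|a_{h,\ell}(s)|^2,\qquad\Lambda=4R^2/h .
$$
If $I_{h,R}$ is non-empty then $h<2R<\Lambda$, and its elements are less than $\Lambda$.

The Hermite expansion $\Phi_s(t,h)=\sum_\ell a_{h,\ell}(s)h^{1/4}\psi_\ell(t\sqrt h)$, grouped into these blocks, converges uniformly. It may also be summed over $t\in n^{-1}\Z$ block by block. Both facts follow from Lemmas \ref{coeff} and \ref{trivial}. The sum over $a$ in Lemma \ref{expand} is therefore $\sum_RS_R$, where
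\begin{equation}\label{SR}
S_R=n^{1/2}\sum_{\ell\in I_{h,R}}a_{h,\ell}(s)\,\theta_\ell\Big(\frac{h(\nu+i)}{n^2}\Big)\ll h^{-1/4}R\Big(1+\frac n{\sqrt h}\Big)\alpha_{h,R}.
\end{equation}

Fix $h$ and $m\mid h$. Write $\fd=\fd_1\fa\beta^2$, where $q_1=\Nm\fd_1$ divides $(2h)^\infty$, the ideal $\fa\beta^2$ is prime to $2h$, $\fa$ is square-free and $\beta$ is primary. Put $b=\Nm\beta$ and $n_1=\sq(mq_1)$, so that $n=n_1b$. Let $h/n_1^2=M/r$ in lowest terms. Since $n_1^2\mid hq_1$, we have
\begin{equation}\label{sizes}
M\mid h,\qquad r\mid q_1,\qquad n_1^2M\leq hq_1 .
\end{equation}
If $\fr$ is the divisor of $\fd_1$ of norm $r$, then $h(\nu+i)/n^2\equiv Mz_{\fr\beta^2}\pmod1$. In particular $S_R$ does not depend on $\fa$.

For given $\beta$, the sum of $\zeta_K(s)^{-1}\Nm\fa^{-s}$ over the permissible $\fa$ is $C_h(s)g_s(b)$, where
$$
C_h(s)=\frac1{\zeta_K(s)}\prod_{p\nmid2h}\Big(1+\frac{1+\chi(p)}{p^s}\Big),\qquad g_s(b)=\prod_{p\mid b}\frac{1+p^{-s}}{1+2p^{-s}} .
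$$
Every prime factor of $b$ is at least $5$. So these functions are holomorphic for $\sigma\geq\sigma_0$, and are $O(h^\ve)$ and $O(b^\ve)$ respectively. For $\sigma>1$ we arrive at $Z_3=2\sum_{R,Y}\Sigma(R,Y)$, with $R,Y$ dyadic and
\begin{gather*}
\Sigma(R,Y)=\sum_{h<2R}C_h(s)\sum_{m\mid h}\sum_{\fd_1}\frac{m^{1-2s}}{q_1^s}\,\mathcal S,\\
\mathcal S=\sum_{\substack{\beta\ \text{primary, primitive}\\ \gcd(b,2h)=1}}\frac{g_s(b)}{b^{2s}}\,\omega\Big(\frac bY\Big)S_R .
\end{gather*}
The rearrangements are justified by the first of the two estimates that follow, in which we take absolute values throughout.

Let $\sigma\geq\sigma_0$, and note that $\sum_{m\mid h}\sum_{\fd_1}m^{1-2\sigma}q_1^{1/2-\sigma}\ll h^\ve$. By \eqref{sizes} we have $n/\sqrt h\leq q_1^{1/2}b$. So \eqref{SR}, Cauchy's inequality and Lemma \ref{coeff} show that $\Sigma(R,Y)$ is holomorphic, and that
\begin{equation}\label{first}
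\Sigma(R,Y)\ll(RY)^\ve Y^{2-2\sigma}R\sum_{h<2R}h^{-1/4}\alpha_{h,R}\ll(RY)^\ve Y^{2-2\sigma}R^{-1/4}|s|^{3/2}.
\end{equation}

For the second estimate we insert \eqref{hecke} into $\mathcal S$. Comparing Euler products, we have
$$
\sum_\beta g_s(b)\lambda_{\xi,\ell}(\beta)b^{-u}=L(u,\lambda_{\xi,\ell})\,\mathcal E(u).
$$
The factors of $\mathcal E$ are holomorphic for $\Re u>1/2$. They are $O(1)$ for $p\mid2h$, and $1+O(p^{-2\Re u}+p^{-\sigma-\Re u})$ otherwise. Hence $\mathcal E(u)\ll h^\ve$ for $\Re u\geq1/2+\ve$. Apply Mellin inversion to $\omega$ and move to the line $\Re u=1/2+\ve$. This gives
$$
\mathcal S\ll h^\ve n_1^{1/2}Y^{1-2\sigma+\ve}\int_\R\sum_{\ell\in I_{h,R}}\sum_\xi\big|a_{h,\ell}\widehat A_\ell(\xi)L(\tfrac12+\ve+2i\tau+iv,\lambda_{\xi,\ell})\big|\frac{\dd v}{1+v^2}.
$$
By Cauchy's inequality and Lemmas \ref{square} and \ref{moment},
\begin{align*}
\mathcal S&\ll(RY|s|)^\ve n_1^{1/2}Y^{1-2\sigma}\alpha_{h,R}\sq(M)^{1/2}(\Lambda/M)^{1/4}\big(M(\Lambda+|s|)\big)^{1/2}\\
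&\ll(RY|s|)^\ve q_1^{1/4}Y^{1-2\sigma}\alpha_{h,R}\Big(\frac{\sq(h)}h\Big)^{1/2}R(R+|s|)^{1/2},
\end{align*}
where we have used \eqref{sizes} and $M\leq h<2R<\Lambda$. Since $\sum_{h<2R}\sq(h)/h\ll R^\ve$, Cauchy's inequality and Lemma \ref{coeff} now give
\begin{equation}\label{second}
\Sigma(R,Y)\ll(RY|s|)^\ve Y^{1-2\sigma}|s|^{3/2}.
\end{equation}
Use \eqref{second} for $R\leq Y^8$ and \eqref{first} for $R>Y^8$. When $\ve$ is small in terms of $\sigma_0$, the sum over $R$ and $Y$ converges locally uniformly and is $O(|s|^{3/2+\ve})$.
\end{proof}

\section{The height zeta function}

We now finish the proof of Theorem \ref{t1}. Lemmas \ref{Z2} and \ref{Z3} give the continuation of $G=Z_2+Z_3$. Both summands are bounded on $\sigma=1+\ve$. On $\sigma=3/4+\ve$ the convexity bound for $\zeta$ gives $Z_2\ll|s|^{3/4}$, and on $\sigma=1/2+\ve$ we have $Z_3\ll|s|^{3/2+\ve}$. Applying the Phragm\'en--Lindel\"of principle to each proves part (2).

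Lemma \ref{ester} shows that $Z_1$ is meromorphic for $\sigma>2/3$. For $\sigma\geq3/4+\ve$ and odd $p$ we have, with $\chi=\chi(p)$,
$$
W_p\prod_{k=1}^3(1-Y_k)(1-\chi Y_k)=1-(2+\chi)Y_3^2+(1+\chi)Y_3^3-2(1+\chi)Y_2Y_3+O(p^{-1-\ve}).
$$
The error term also bounds the sum of the moduli of the omitted monomials. This gives the factorisation in part (1). Every Euler factor of $E_3$ is positive for real $s>3/4$.

It remains to locate zeros of $Z_1$. Fix $\tau_0\in\R$, let $Q$ be large, and let $p\in[Q,2Q]$ be a prime with $p\equiv1\pmod4$. Choose an odd integer $j$ within distance $1$ of $3\tau_0(\log p)/\pi$, and write
$$
s=\frac23+\frac{\log2+j\pi i+v}{3\log p},\qquad|v|\leq\tfrac12 .
$$
Then $Y_3=-e^{-v}/2$, and so $W_p(s)=1-e^{-v}+O(p^{-1/3})$. By Rouch\'e's theorem, $W_p$ has a zero $s_p=2/3+i\tau_0+O(1/\log Q)$ with
$$
3\Re s_p-2=\frac{\log2+O(Q^{-1/3})}{\log p}.
$$
If $s_p=s_{p'}$ then $p-p'\ll Q^{2/3}\log Q$. Hence there are $\gg Q^{1/3}(\log Q)^{-2}$ distinct points $s_p$.

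These points lie in the half-plane of Lemma \ref{ester} with $J=\lceil5\log Q\rceil$. That factorisation involves $O(J^3)$ functions $\zeta(u_{\mathbf j})$ and $L(u_{\mathbf j},\chi)$. Each has $O_{\tau_0}(J\log J)$ zeros and poles with $\sigma>2/3$ and $|\tau-\tau_0|\leq1$. The remaining factors of \eqref{Z1} have $O_{\tau_0}(1)$ poles there. For large $Q$, some $s_p$ avoids all of these points, and is therefore a zero of $Z_1$.

Letting $Q\to\infty$, we see that zeros of $Z_1$ accumulate at $2/3+i\tau_0$. So $Z_1$ has no meromorphic continuation to a neighbourhood of this point. Since $G$ has one, $Z_{U,H}$ does not. This proves Theorem \ref{t1}.

\section{Deduction of Theorem \ref{t2}}\label{deduc}

\subsection{Reduction to a mean value}

Theorem \ref{t2} will follow from the next estimate.

\begin{lem}\label{mean}
Let $5/6\leq\sigma\leq9/10$, $T\geq1$ and $x>0$. Let $g$ be smooth and supported in $[1/2,2]$, with $g^{(j)}\ll_j1$. Then
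$$
\frac1T\int g(\tau/T)E_1(\sigma+i\tau)x^{i\tau}\dd\tau\ll T^\ve(T^{1/12}+x^{1/78}).
$$
\end{lem}

To see this, put $T_0=B^{2/13}$. Take a smooth $\phi\geq0$ of integral $1$, supported in $[-1,1]$, and let $\widetilde\phi(s)=\int\phi(v)e^{sv}\dd v$. By monotonicity, $N_{U,H}(B)$ lies between the values at $B'=Be^{\pm1/T_0}$ of
$$
\int N_{U,H}(B'e^{v/T_0})\phi(v)\dd v=\frac1{2\pi i}\int_{(2)}Z_{U,H}(s)\widetilde\phi(s/T_0)\frac{B'^s}s\dd s .
$$
The factor $\widetilde\phi(s/T_0)$ decays rapidly for $|\tau|>T_0$. The residue at $s=1$ is $BP(\log B)+O(B^{1+\ve}/T_0)$.

Move the integral of $Z_3$ to $\sigma=1/2+\ve$ and that of $Z_2$ to $\sigma=3/4+\ve$. By Lemmas \ref{Z2} and \ref{Z3} and the mean square of $\zeta$, these contribute
$$
\ll B^{1/2+\ve}T_0^{3/2}+B^{3/4+\ve}T_0^{1/2}\ll B^{43/52+\ve}.
$$
Move the integral of $Z_1$ to $\sigma=5/6+\ve$. There $E_2E_3=\sum_kc_kk^{-s}$ converges absolutely. Divide the range $1\leq|\tau|\leq T_0B^\ve$ smoothly into dyadic parts, and apply Lemma \ref{mean} with $x=B'/k$. The contribution is
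$$
\ll B^{5/6+\ve}(T_0^{1/12}+B^{1/78})\ll B^{11/13+\ve},
$$
as required.

\subsection{Tools}

We will use the following known results.

(A) By \cite[Lemma 1]{FoI}, the inequality $|(m/m')^4-(n/n')^2|\leq\Delta$ has $O(MN\log(2MN)+\Delta M^2N^2)$ solutions with $m,m'\asymp M$ and $n,n'\asymp N$. Hence, for bounded coefficients,
$$
\int_{-T}^T\Big|\sum_{m\asymp M}a_mm^{4i\tau}\sum_{n\asymp N}b_nn^{2i\tau}\Big|^2\dd\tau\ll(T+MN)MN\log(2MN).
$$

(B) The double large sieve \cite[Proposition 1]{FoI} states that, for finite sequences of bounded real numbers, $|\sum_{j,k}e(Tx_jy_k)|^2\ll TB_1B_2$. Here $B_1$ and $B_2$ count the pairs with $|x_j-x_{j'}|\leq1/T$ and with $|y_k-y_{k'}|\leq1/T$.

(C) Let $\alpha\neq0,1$ be fixed. By Robert and Sargos \cite[Theorem 2]{RS}, the inequality $|n_1^\alpha+n_2^\alpha-n_3^\alpha-n_4^\alpha|\leq\Delta N^\alpha$ has $O(N^{2+\ve}+\Delta N^{4+\ve})$ solutions in $(N,2N]$.

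(D) Let $|b_n|\leq1$ and $N\leq T^2$. The set of $\tau\in[0,T]$ with $|\sum_{n\asymp N}b_nn^{-1/2+i\tau}|\geq V$ has measure
$$
\ll T^\ve\Big(NV^{-2}+\min\big\{TNV^{-6},\ N^{8/5}V^{-4}+TN^{2/5}V^{-4}\big\}\Big),
$$
by Huxley \cite{Hu} and by Guth and Maynard \cite[Theorem 1.1]{GM}.

(E) The twelfth moments of $\zeta$ and $L(\cdot,\chi)$ on the critical line, up to height $T$, are $O(T^{2+\ve})$. This is due to Heath-Brown \cite{HB} and Meurman \cite{Me}.

\subsection{Proof of Lemma \ref{mean}}

We may take $T$ large. We suppress factors $T^\ve$, so inequalities between exponents of $T$ hold up to $O(\ve)$.

We have $E_1(s)=\prod_{j=0}^5L_j(k_j(s-1)+1)$, where $(k_0,\dots,k_5)=(4,2,2,2,3,3)$ and each $L_j(u)=\sum\chi_j(n)n^{-u}$ is $\zeta(u)$ or $L(u,\chi)$. Up to a negligible error, each factor is a sum of smooth dyadic pieces of lengths $T^{y_j}$, with $0\leq y_j\leq1$. Put $y=y_1+y_2+y_3$. A product of six pieces is a constant of size $O(T^{(y_0-y)/6})$ times $\prod_jD_j(\tau)$, where
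$$
D_j(\tau)=\sum_n\chi_j(n)\omega_j(n/T^{y_j})n^{-1/2-ik_j\tau}
$$
and $\omega_j(v)$ is $\omega(v)$ times a bounded power of $v$. Write
$$
\Big|\frac1T\int g(\tau/T)x^{i\tau}\prod_jD_j(\tau)\dd\tau\Big|=T^\iota .
$$
Repeated partial integration shows that this is negligible unless $T^{\sum k_jy_j}\asymp x$. Putting $z^*=1-y_0+y$, it therefore suffices to prove one of
\begin{align}
\iota&\leq z^*/6-1/12,\label{goal1}\\
26\iota&\leq3(1-y_0)+5y+y_4+y_5-3.\label{goal2}
\end{align}

Whenever $y_j>1/2$ we reflect $D_j$, using Mellin inversion and the functional equation $L_j(u)=\gamma_j(u)L_j(1-u)$. This expresses $D_j$ as a superposition, of total mass $O(T^\ve)$, of functions
$$
\gamma_j(\tfrac12+ik_j\tau+iv_j)\sum_n\chi_j(n)\omega(n/T^{z_j})n^{-1/2+ik_j\tau+iv_j},
$$
with $z_j\leq1-y_j$ and $|v_j|\leq T^\ve$. We replace $D_j$ by one of these. If $y_j\leq1/2$ we put $z_j=y_j$. In all cases $z_j\leq\min(y_j,1-y_j)$, and so
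$$
z:=z_0+z_1+z_2+z_3\leq z^*.
$$
Since $z_j\leq1/2$, the mean of each $|D_j|^4$ is $O(1)$.

\medskip
\noindent\emph{Case 1: $z^*<1/2$.} Here $D_0$ has been reflected. Let $\kappa\geq4$ be the sum of the $k_j$ over the reflected factors, and let $v$ be the sum of the corresponding $v_j$. Put $N_j=T^{z_j}$. By Stirling's formula and stationary phase, a tuple $\mathbf n=(n_0,\dots,n_5)$ gives rise to
$$
\int g(\tau/T)\tau^{-iv}e^{i\kappa\tau(1+\log(\tau_{\mathbf n}/\tau))}\dd\tau+O(1)=c_1\tau_{\mathbf n}^{1/2-iv}g(\tau_{\mathbf n}/T)e^{i\kappa\tau_{\mathbf n}}+O(1).
$$
Here $\tau_{\mathbf n}=c_2x^{1/\kappa}\prod n_j^{\pm k_j/\kappa}$, and $c_1,c_2$ are constants. The error terms contribute $T^{-1}\prod N_j^{1/2}\leq T^{(z-1)/2}$.

In the main term we may assume that $\tau_{\mathbf n}\asymp T$ throughout, and that $n_5$ lies in a single dyadic interval. We remove $g$ by Mellin inversion. The main term is then $\ll T^{-1/2}(RN_5)^{-1/2}|S|$, where $R=N_0\cdots N_4$ and
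$$
S=\sum_{\mathbf m=(n_0,\dots,n_4)}\ \sum_{n_5}a_{\mathbf m}b_{n_5}e\big(Tx_{\mathbf m}(n_5/N_5)^\alpha\big).
$$
The coefficients are bounded, $\alpha=\pm3/\kappa\neq0,1$, and $x_{\mathbf m}\asymp1$ is proportional to $\prod_{j\leq4}n_j^{\pm k_j/\kappa}$.

The number of pairs with $|x_{\mathbf m}-x_{\mathbf m'}|\leq1/T$ is
$$
\ll\frac1T\int_{-T}^T\prod_{j\leq4}\Big|\sum_{n\asymp N_j}n^{ik_j\tau}\Big|^2\dd\tau\ll R.
$$
For the last step, separate $j=4$ by Cauchy's inequality and apply (A) to the squares of the other factors. This is successful because $2z\leq1$ and $2z_4\leq1$.

Now apply Cauchy's inequality to the sum over $\mathbf m$ in $S$, followed by (B) and (C). We get $|S|^2\ll R(TRN_5^2)^{1/2}$, so that the main term is $O((R/T)^{1/4})$. Hence $\iota\leq(z-\frac12)/4\leq(z^*-\frac12)/6$, which is \eqref{goal1}.

\medskip
\noindent\emph{Case 2: $z^*\geq1/2$ and $z\leq5/4$.} Apply H\"older's inequality, with $D_4,D_5$ in $L^4$ and $D_0D_1D_2D_3$ in $L^2$. By (A) we get $\iota\leq\max(0,(z-1)/2)$, which implies \eqref{goal1}.

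\medskip
\noindent\emph{Case 3: $z>5/4$.} After a dyadic dissection, we may restrict $\tau$ to a set of measure $T^{1-r}$, with $r\geq0$, on which $|D_j|\asymp T^{u_j}$ for all $j$. Then
$$
\iota\leq u_0+\dots+u_5-r .
$$
The fourth moment, and (E) combined with Mellin inversion, give
\begin{equation}\label{moments}
4u_j\leq r,\qquad12u_j\leq1+r .
\end{equation}
Consider the four inequalities
\begin{align*}
\mathrm{(i)}&\ \ 4u_j\leq2z_j-1+r,&\mathrm{(ii)}&\ \ 12u_j\leq2z_j+r,\\
\mathrm{(iii)}&\ \ 8u_j\leq\tfrac{16}5z_j-1+r,&\mathrm{(iv)}&\ \ 8u_j\leq\tfrac45z_j+r .
\end{align*}
Applying (D) to $D_j^2$ shows that (i) or (ii) holds, and also that (i), (iii) or (iv) holds.

If $r\leq1/4$, then $\iota\leq r/2\leq1/8$, and \eqref{goal1} follows.

Suppose that $r\geq1/2$. Either of (i) and (ii), together with \eqref{moments}, gives $u_j\leq z_j/6+(5r-1)/36$. Hence
$$
\iota\leq\frac z6+\frac{5r-1}9+\frac{1+r}6-r\leq\frac z6-\frac1{12}.
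$$

From now on let $1/4<r<1/2$. We examine when
\begin{equation}\label{each}
u_j-z_j/6\leq r/8-1/48 .
\end{equation}
If $z_j\leq1/3$, the mean value theorem for $D_j^l$ with $l=\lfloor1/z_j\rfloor$ gives $u_j\leq r/(2l)$. (For $z_j\leq\ve$ we use the trivial bound instead.) Since $l\geq\max(3,3/(4z_j))$, we get
\begin{equation}\label{short}
u_j\leq\tfrac23r\min(z_j,\tfrac14).
\end{equation}
Thus $u_j-z_j/6\leq r/6-1/24$, which implies \eqref{each}. If $z_j>1/3$, then (i) and \eqref{moments} give $u_j-z_j/6\leq r/4-1/12$, while (iv) gives $u_j-z_j/6\leq r/8-1/45$. Both imply \eqref{each}. Finally, (iii) says that $z_j\geq\frac5{16}(8u_j+1-r)$. With $4u_j\leq r$ this yields
\begin{equation}\label{third}
u_j-\frac{z_j}6\leq\frac{19r-5}{96},\qquad26u_j-5z_j\leq\frac{79r-25}{16}.
\end{equation}

For $r\leq3/7$ the first of these also implies \eqref{each}. Using \eqref{each} for $j\leq3$, and $u_4,u_5\leq r/4$, we then obtain \eqref{goal1}.

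There remains the range $3/7<r<1/2$. Here we claim that
\begin{equation}\label{last}
26u_j-5z_j\leq23r/6-1 .
\end{equation}
Indeed, the left side is at most $13r/3-5/4$ if $z_j\leq1/3$, by \eqref{short}. It is at most $13r/4-55/72$ if $z_j>1/3$ and \eqref{each} holds. Otherwise \eqref{third} applies. Each of the three bounds implies \eqref{last} in the present range.

Moreover (ii) holds for every $j$, since it follows from (i) and $4u_j\leq r$ when $r\leq1/2$. Combining (ii) with $4u_j\leq r$, we find that
$$
26u_0-3z_0\leq7r/2,\qquad26u_j-z_j\leq11r/2\quad(j=4,5).
$$
Add these to \eqref{last} for $j=1,2,3$. The terms in $r$ total $26r$, and so
$$
26\iota\leq3z_0+5(z_1+z_2+z_3)+z_4+z_5-3 .
$$
This implies \eqref{goal2}. Lemma \ref{mean} and Theorem \ref{t2} are proved.

\section{Deduction of Theorem \ref{t3}}\label{omega}

Suppose that \eqref{manin} holds with some $\delta>1/5$, and fix $\sigma_1$ with $\max(1-\delta,0.78)<\sigma_1<4/5$. Define $\gamma(s)$ by
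$$
\zeta(4s-3)\zeta_K(3s-2)=\gamma(s)\zeta(4-4s)\zeta_K(3-3s),
$$
so that $|\gamma(s)|\asymp\tau^{17/2-10\sigma}$ for large $\tau$. Let $Y$ be large. We claim that some $T\in[Y,2Y]$ has the following three properties, in which $\mathcal R$ is the rectangle $0.76\leq\sigma\leq\sigma_1$, $|\tau-T|\leq\log Y$.
\begin{enumerate}
\item[(a)] On the right side of $\mathcal R$ we have $|Z_{U,H}(s)|\leq Y^{1/2}\log Y$.
\item[(b)] On $\mathcal R$ the function $E_1E_2/\gamma$ is holomorphic and has modulus $Y^{o(1)}$.
\item[(c)] At $s_0=0.77+iT$ we have $|E_3(s_0)|\geq1/2$.
\end{enumerate}

By \eqref{manin} and Plancherel's theorem, $\int_{Y/2}^{3Y}|Z_{U,H}(\sigma+i\tau)|^2\dd\tau\ll Y^2$ uniformly for $\sigma$ near $\sigma_1$. Since $|Z_{U,H}|^2$ is subharmonic, (a) fails only on a set of measure $O(Y/\log Y)$.

The function in (b) is a product of integer powers of $\zeta$ and $L(\cdot,\chi)$, at arguments of real part at least $0.52$. These two functions have $O(Y^{1-c_3})$ zeros of real part greater than $0.51$ and height $O(Y)$, for some $c_3>0$ \cite[Theorem 12.1]{Mo}. For $T$ outside a set of measure $o(Y)$, no such zero lies within distance $\log^2Y$ of any of the arguments. The Borel--Carath\'eodory and three circles theorems then give (b), as in \cite[\S14.2]{T}.

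Finally, $E_3$ is bounded and has mean value $1$ on the line $\sigma=0.77$. So (c) holds on a set of measure $\gg Y$, and the claim follows.

Put $f=Z_{U,H}/\gamma$ and $\kappa=4/5-\sigma_1$. By Theorem \ref{t1} we have $G/\gamma\ll Y^{7\sigma-11/2+\ve}$ on $\mathcal R$, which is $O(Y^{-1/10})$ for $\sigma\leq0.77$. Hence $f$ is holomorphic and $O(Y)$ on $\mathcal R$. It is at most $Y^{o(1)}$ on the left side, by (b), and $O(Y^{-\kappa})$ on the right side, by (a). Therefore
$$
f(s)e^{(s-s_0)^2}Y^{\kappa(s-s_0)}\ll Y^{-\kappa/100+o(1)}
$$
on the boundary of $\mathcal R$. But (b) and (c) give $|f(s_0)|\geq Y^{-o(1)}$. This contradicts the maximum modulus principle, and proves Theorem \ref{t3}.

\end{document}
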